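\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\nc}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\title[Symmetric commutators and arbitrary spaces]{On symmetric commutator subgroups and the homotopy groups of arbitrary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55Q05, 20F12; Secondary 55Q40, 57K10}
\keywords{symmetric commutator subgroup, homotopy group, homotopy limit, Kan--Thurston theorem, link group}

\begin{abstract}
A partition of a space $X$ into $n$ pieces determines $n$ normal subgroups of a fundamental group. Li and Wu proved that their intersection modulo their symmetric commutator subgroup is $\pi_n(X)$ when all proper unions of the pieces are aspherical. We determine this quotient with no asphericity hypothesis. We also extend Wu's formula for $\pi_*(S^2)$ to every connected finite complex, still inside finitely generated free groups. As applications, we compute the quotient for all four-component links in $S^3$ and prove a conjecture of Baues and Mikhailov.
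\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. The first is to remove the asphericity hypothesis from Li and Wu's theorem on symmetric commutator subgroups and homotopy groups. The second is to show that the homotopy groups of every space can be described by such subgroups of a free group.

Recall that the \textit{symmetric commutator subgroup} of normal subgroups $R_1,\ldots,R_n$ of a group $G$ is
$$
[[R_1,R_2],\ldots,R_n]_S=\prod_{\sigma\in\Sigma_n}[[R_{\sigma(1)},R_{\sigma(2)}],\ldots,R_{\sigma(n)}],
$$
where $[a,b]=a^{-1}b^{-1}ab$. Put $[n]=\{1,\ldots,n\}$. For $\emptyset\neq I\subseteq[n]$, write $[R_I]_S$ for the symmetric commutator subgroup of the $R_i$ with $i\in I$, with $[R_{\{i\}}]_S=R_i$. We study the group
$$
\calA(R_1,\ldots,R_n)=(R_1\cap\cdots\cap R_n)/[R_{[n]}]_S,\qquad n\geq2.
$$
The basic example is Wu's formula \cite{Wu1}, in the form given in \cite{LW}: in the free group on $x_1,\ldots,x_{n-1}$,
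\begin{equation}\label{wu}
\calA\bigl(\nc{x_1},\ldots,\nc{x_{n-1}},\nc{x_1\cdots x_{n-1}}\bigr)\cong\pi_n(S^2).
\end{equation}

Let $(X,A)$ be a pointed CW pair. In this article an \textit{$n$-partition} of $X$ relative to $A$ consists of subcomplexes $A_1,\ldots,A_n$ with union $X$ and with $A_i\cap A_j=A$ for $i\neq j$. We require that $A$ and the $A_i$ be connected and that each $\pi_1(A)\to\pi_1(A_i)$ be onto.\footnote{The cofibrant partitions of \cite{LW} reduce to CW partitions by taking singular complexes. Surjectivity can always be arranged; see the remark at the end of section~\ref{s2}.} Put
$$
G=\pi_1(A),\qquad R_i=\Ker(G\to\pi_1(A_i)),\qquad A_I=A\cup\bigcup_{i\in I}A_i .
$$
Li and Wu \cite[Theorem 1.3]{LW} proved that $\calA(R_1,\ldots,R_n)\cong\pi_n(X)$ if $A_I$ is a $K(\pi,1)$-space for every $I\subsetneq[n]$. Their proof uses a theorem of Ellis and Mikhailov \cite{EM}, which concerns diagrams of classifying spaces and requires a connectivity condition on the subgroups.

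To state the general answer, let $\Delta^I$ be the simplex with vertex set $I$. For a cubical diagram $\mathbf Z=(Z_I)_{I\subseteq[n]}$ of pointed spaces, let
$$
P(\mathbf Z)=\operatorname*{holim}_{I\neq\emptyset}Z_I .
$$
This is the space of families of maps $(f_I\colon\Delta^I\to Z_I)_{I\neq\emptyset}$ such that, for $I\subseteq J$, the restriction $f_J|_{\Delta^I}$ is $f_I$ followed by $Z_I\to Z_J$. A partition gives a cube $\bA=(A_I)$ and a cube $\tilde\bA=(\tilde A_I)$ of pointed universal covers. Constant families give a map $A\to P(\bA)$.

\begin{thm}\label{t1}
Let $(A_1,\ldots,A_n)$ be any $n$-partition of $X$ relative to $A$.
\begin{enumerate}
\item The map $A\to P(\bA)$ induces an isomorphism $G/[R_{[n]}]_S\cong\pi_1(P(\bA))$.
\item It restricts to a natural isomorphism
$$
(R_1\cap\cdots\cap R_n)/[[R_1,R_2],\ldots,R_n]_S\cong\pi_1(P(\tilde\bA)).
$$
\end{enumerate}
\end{thm}

If the proper unions are aspherical, then $P(\tilde\bA)\simeq\Omega^{n-1}\tilde X$, and this is the isomorphism of Li and Wu. In general, at most two homotopy groups of each proper union are involved.

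\begin{thm}\label{t2}
For every $n$-partition there is a natural $G$-equivariant homomorphism $\rho\colon\pi_n(X)\to\calA(R_1,\ldots,R_n)$ with the following properties.
\begin{enumerate}
\item There is a normal series $\calA(R_1,\ldots,R_n)=\calA_2\geq\cdots\geq\calA_n\geq\calA_{n+1}=1$ such that $\calA_n=\operatorname{Im}\rho$ and $\calA_p/\calA_{p+1}$ is a subquotient of $\bigoplus_{|I|=p}\pi_p(A_I)$.
\item If $\pi_{|I|}(A_I)=0$ for $2\leq|I|<n$, then $\rho$ is onto, and $\bigcap_{i\in I}R_i=[R_I]_S$ for all $\emptyset\neq I\subsetneq[n]$.
\item If $\pi_{|I|+1}(A_I)=0$ for $1\leq|I|<n$, then $\rho$ is injective.
\end{enumerate}
\end{thm}

No condition is placed on the higher homotopy groups of $A$. The formulas of \cite[Theorem 1.3]{LW} for $\pi_k(X)$ with $k<n$ follow by applying Theorem~\ref{t2} to the partitions $(A_{J\cup\{i\}})_{i\notin J}$ relative to $A_J$.

For $n=2$ these results go back to Guti\'errez and Ratcliffe \cite{GR} and Brown \cite{Br}. We take from \cite{EM} the idea of studying the total homotopy fibre of the cube. There its fundamental group is obtained from the work of Brown--Loday \cite{BL} and Ellis--Steiner \cite{ES}, which is the closest precedent for Theorem~\ref{t1}(1). Our proof uses simplicial groups and does not depend on that work.

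Our next result concerns the range of such formulas. Li and Wu \cite[\S4.2]{LW} asked for an analogue of \eqref{wu} for higher spheres, and realized the homotopy groups of these spheres as summands. Mikhailov and Wu \cite{MW} described the homotopy groups of spheres and Moore spaces as centers of quotients of amalgams of pure braid groups, using a different kind of commutator subgroup. They also indicated an extension to finite complexes by iterated amalgams. We show that \eqref{wu} itself extends to every space.

\begin{thm}\label{t3}
Let $X$ be a connected CW complex. Then $X\simeq Y\cup_te^2$ for some aspherical complex $Y$ and some loop $t$ in $Y$. Moreover $Y$ and a presentation $\langle t,\by\mid\mathcal R\rangle$ of $\pi_1(Y)$ can be chosen, both finite if $X$ is finite, so that the following holds for every $n\geq2$. Let $F$ be the free group on $x_1,\ldots,x_{n-1}$ and $\by$, and put
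$$
R_i=\nc{x_i}\quad(i<n),\qquad R_n=\nc{\,r(x_1\cdots x_{n-1},\by)\mid r\in\mathcal R\,}.
$$
\begin{enumerate}
\item These subgroups come from an $n$-partition of a complex homotopy equivalent to $X$ in which all proper unions are aspherical.
\item $\pi_n(X)\cong(R_1\cap\cdots\cap R_n)/[[R_1,R_2],\ldots,R_n]_S$.
\item The center of $F/[[R_1,R_2],\ldots,R_n]_S$ is the group of invariants $\pi_n(X)^{\pi_1(X)}$. In particular it is $\pi_n(X)$ if $X$ is simply connected.
\end{enumerate}
\end{thm}

Formula \eqref{wu} is assertion (2) for the presentation $\langle t\mid t\rangle$. For $X=S^k$ we give an explicit group $\pi_1(Y)$ with $24(k-1)+1$ generators.

Theorem~\ref{t1} applies to any $n$ components of any link in a connected $3$-manifold. The $R_i$ are then the normal closures of their meridians, and the $A_I$ are exteriors of sublinks. For links in $S^3$, Wu \cite{Wu2} computed $\calA(R_1,\ldots,R_n)$ in the strongly nonsplittable case and for $n=2$, obtained a quotient of it for $n=3$, and left the general case open. Lei, Wu and Zhang \cite{LWZ} treated Brunnian links. Theorem~\ref{t1} expresses this group, for every link in $S^3$, through a diagram whose spaces are wedges of $2$-spheres or $S^3$. We do not evaluate the resulting homotopy limit in closed form for all links, but we do so in two cases.

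Let $L=\{l_1,\ldots,l_n\}$ be a link in $S^3$, and let $\calA(L)=\calA(R_1,\ldots,R_n)$. For $J\subseteq[n]$, let $X_J$ be the exterior of $L_J=\{l_j\mid j\in J\}$. Define a graph $\Lambda(L)$ whose vertices are the pairs $e\subseteq[n]$ such that $L_e$ is split. Join $\{a,c\}$ to $\{b,c\}$ if some ball contains $l_a\cup l_b$ and misses $l_c$.

\begin{thm}\label{t4}
Let $L$ be an $n$-link in $S^3$.
\begin{enumerate}
\item Suppose that $n=4$.
\begin{enumerate}
\item If $\Lambda(L)$ is empty, then $\calA(L)\cong\Z/2$.
\item If $\Lambda(L)$ is nonempty and connected, and no index belongs to all of its vertices, then $\calA(L)=0$.
\item Suppose that $\Lambda(L)$ is a triangle whose vertices share an index $c$, and that $l_c$ is unknotted. Choose a point on each of the other three components, and join these points in pairs inside balls as above. If the resulting loop has linking number $d\neq0$ with $l_c$, then $\calA(L)\cong\Z^{|d|-1}$.
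\item In all other cases $\calA(L)$ is free abelian of countably infinite rank.
\end{enumerate}
\item Suppose that $n\geq4$, that no $3$-component sublink is split, and that $\Lambda(L)$ is nonempty. Then there is an exact sequence
$$
1\to\frac{\pi_n(S^3)}{E\pi_{n-1}(S^2)}\to\calA(L)\to\bigoplus_{e}\pi_{n-2}(X_e)\xrightarrow{\ E\nabla_*\ }\pi_{n-1}(S^3).
$$
Here $e$ runs over the split pairs, $E$ is the suspension homomorphism, and $\nabla\colon\tilde X_e\simeq\bigvee_{\pi_1(X_e)}S^2\to S^2$ is the folding map.
\end{enumerate}
\end{thm}

Case (1a) is due to \cite{LW,Wu2}. Every finite rank occurs in (1c): take a thin closed chain of three rings that winds $d$ times around an unknot.

Finally, let $K$ be a connected $2$-complex with subcomplexes $K_1,\ldots,K_n$ whose union is $K$ and whose total intersection is the $1$-skeleton $K^1$. Let $R_i=\Ker(\pi_1(K^1)\to\pi_1(K_i))$. Consider tuples $\br=(r_1,\ldots,r_n)$ with $r_i\in R_i$ and $r_1\cdots r_n=1$. Filling each $r_i$ by a disk in $K_i$ gives a class
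$$
q(\br)\in\pi_2(K)\Big/\sum_i\operatorname{Im}\pi_2(K_i).
$$
Every class arises in this way \cite{BM}. By \eqref{wu}, each $\alpha\in\pi_n(S^2)$ is represented by a word $w\in\bigcap_i\nc{x_i}$ in $\Phi=\langle x_1,\ldots,x_n\mid x_1\cdots x_n\rangle$.

\begin{thm}\label{t5}
For every $n\geq2$, the class of $w(r_1,\ldots,r_n)$ in
$$
I_n=(R_1\cap\cdots\cap R_n)\Big/\prod_{I\sqcup J=[n],\ I,J\neq\emptyset}\Bigl[\bigcap_{i\in I}R_i,\bigcap_{j\in J}R_j\Bigr]
$$
depends only on $\alpha$ and $q(\br)$. If $K_i\cap K_j=K^1$ for all $i\neq j$, the same is true of its class in $\calA(R_1,\ldots,R_n)$.
\end{thm}

The first assertion is Conjecture 1 of Baues and Mikhailov \cite{BM}, who proved it for $n\leq3$. Ellis and Mikhailov \cite{EM} gave a topological treatment for $n=3$, whose extension to larger $n$ needs their connectivity condition.

Section~\ref{s2} contains the proofs of Theorems~\ref{t1} and~\ref{t2}. Theorem~\ref{t3} and the example of spheres are in section~\ref{s3}. Links are treated in section~\ref{s4}, and $2$-complexes in section~\ref{s5}.

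\section{The Proofs of Theorems~\ref{t1} and~\ref{t2}}\label{s2}

\subsection{A Lemma on Commutators}
Let $N_1,\ldots,N_n$ be normal subgroups of a group. By \cite[Lemmas 2.1 and 2.5]{LW},
\begin{equation}\label{comm}
\bigl[[N_I]_S,[N_J]_S\bigr]\leq[N_{I\cup J}]_S,\qquad
[N_I]_S=\prod_{j\in I}\bigl[[N_{I\smallsetminus\{j\}}]_S,N_j\bigr]\quad(|I|\geq2).
\end{equation}
The next lemma is a form of a familiar fact about free groups; compare \cite{Wu1}.

\begin{lem}\label{retr}
Let $U_1,\ldots,U_n$ be subgroups of a group $M$, and let $N_i=\nc{U_i}$. Suppose that for each $i$ there is an endomorphism $e_i$ of $M$ that kills $U_i$, fixes $U_j$ pointwise for $j\neq i$, and satisfies $e_i(g)\in gN_i$ for all $g$. Then $N_1\cap\cdots\cap N_n=[N_{[n]}]_S$.
\end{lem}

\begin{proof}
Let $e=e_n$. We claim that, for $\emptyset\neq I\subseteq[n-1]$,
\begin{equation}\label{cong}
e(c)\equiv c\pmod{[N_{I\cup\{n\}}]_S}\qquad\text{for all }c\in[N_I]_S .
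\end{equation}
It suffices to check generators, and we use induction on $|I|$. If $I=\{j\}$, take $c=g^{-1}ug$ with $u\in U_j$. Write $e(g)=gb$ with $b\in N_n$. Then $e(c)=b^{-1}cb=c[c,b]$, as required.

If $|I|\geq2$, take $c=[a,b]$ with $a\in[N_J]_S$ and $b\in N_j$, where $j\in I$ and $J=I\smallsetminus\{j\}$. By induction, $e(a)=au$ and $e(b)=bv$ with $u\in[N_{J\cup\{n\}}]_S$ and $v\in[N_j,N_n]$. Modulo $[N_{I\cup\{n\}}]_S$, the element $u$ centralizes $N_j$ and $v$ centralizes $[N_J]_S$, by \eqref{comm}. Hence $[au,bv]\equiv[a,bv]\equiv[a,b]$. This proves \eqref{cong}.

Now use induction on $n$, the case $n=1$ being trivial. An element $c\in\bigcap_iN_i$ lies in $[N_{[n-1]}]_S$ and satisfies $e(c)=1$. So $c\in[N_{[n]}]_S$ by \eqref{cong}. The other inclusion is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}
We use the following standard facts.
\begin{enumerate}
\item[(a)] The functor $P$ preserves objectwise weak equivalences. The homotopy fibre of $Z_\emptyset\to P(\mathbf Z)$, called the \textit{total fibre}, can be computed by taking homotopy fibres in one direction of the cube at a time \cite[\S1]{Go}.
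\item[(b)] Kan's loop group functor $\mathbb G$ on reduced simplicial sets is left adjoint to $\bar W$, and the unit is a weak equivalence. It sends an inclusion to a map that is, in each degree, the inclusion of a free factor of a free group. The functor $B=|\bar W(-)|$ sends short exact sequences to homotopy fibre sequences \cite[Chapter V]{GJ}.
\item[(c)] Simplicial groups form a model category, in which a fibration that is onto on $\pi_0$ is onto in every degree \cite[II.3]{Qu}.
\end{enumerate}

(1). Let $\mathcal S\subseteq\mathcal S_i$ be the reduced singular complexes of $A\subseteq A_i$. Put $H=\mathbb G\mathcal S$ and $H_i=\mathbb G\mathcal S_i$. Let $H_I$ be the pushout under $H$ of the $H_i$ with $i\in I$, with $H_\emptyset=H$. Since $A_I$ is the homotopy pushout under $A$ of the $A_i$ with $i\in I$, and $\mathbb G$ preserves pushouts, the cubes $\bA$ and $(BH_I)$ are weakly equivalent.

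Factor $H\to H_i$ as a trivial cofibration $H\to\hat H_i$ followed by a fibration $p_i\colon\hat H_i\to H_i$. By (c), $p_i$ is onto. By (b), in each degree there is a homomorphism $s_i$ with $p_is_i=\mathrm{id}$ that restricts to the given map on $H$. These sections need not commute with the simplicial operators.

Let $M_I$ be the pushout under $H$ of the $H_i$ with $i\in I$ and the $\hat H_j$ with $j\notin I$. The maps $p_j$ make $(M_I)$ into a cube. The maps $H_I\to M_I$ form a map of cubes, and each is a composite of pushouts of trivial cofibrations. So we may replace $\bA$ by $(BM_I)$. Write $M=M_\emptyset$, so that $\pi_0(M)=G$.

For $0\leq k\leq n$ and $I\subseteq\{k+1,\ldots,n\}$, let
$$
M_I^k=\bigcap_{i\leq k}\Ker(M_I\to M_{I\cup\{i\}}),\qquad M^0_I=M_I .
$$
For $k<n$ and $I\subseteq\{k+2,\ldots,n\}$, the sequence
$$
1\to M^{k+1}_I\to M^k_I\to M^k_{I\cup\{k+1\}}\to1
$$
is exact. Indeed, in each degree $s_{k+1}$ induces sections $M_{J\cup\{k+1\}}\to M_J$ for all $J$ not containing $k+1$. They commute with the maps of the cube in the other directions, and so restrict to a section of $M^k_I\to M^k_{I\cup\{k+1\}}$. Applying (a) and (b) for $k=0,\ldots,n-1$, we obtain a homotopy fibre sequence
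\begin{equation}\label{fib}
BN\to BM\to P((BM_I)),
\end{equation}
where $N=\bigcap_iN_i$ and $N_i=\Ker(M\to M_{\{i\}})$. As $BN$ is connected, $G\to\pi_1(P(\bA))$ is onto. Its kernel is the image of $\pi_0(N)\to\pi_0(M)=G$.

To find this image, work in degree $0$. There $N_i$ is the normal closure of $U_i=\Ker p_i$. Let $e_i$ be the endomorphism that equals $s_ip_i$ on $\hat H_i$ and the identity on every other $\hat H_j$. It is well defined because $s_ip_i$ fixes $H$. These endomorphisms satisfy the hypotheses of Lemma~\ref{retr}, so $N=[N_{[n]}]_S$ in degree $0$. The image of $N_i$ in $G$ is $R_i$, by exactness of $\pi_0(N_i)\to\pi_0(M)\to\pi_0(M_{\{i\}})$. Therefore the image of $N$ is $[R_{[n]}]_S$.

(2). Let $V$ be $S^1$ or $D^2$. A pointed map $V\to P(\bA)$ is a compatible family of maps $V\times\Delta^I\to A_I$ sending $*\times\Delta^I$ to the base point. It lifts to $P(\tilde\bA)$ exactly when all these maps are trivial on $\pi_1$, because pointed lifts are unique and hence compatible.

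The case $V=D^2$ shows that $\pi_1(P(\tilde\bA))\to\pi_1(P(\bA))$ is injective. The case $V=S^1$ shows that its image is the intersection of the kernels of the evaluations $\pi_1(P(\bA))\to\pi_1(A_i)$. The composite $A\to P(\bA)\to A_i$ is the inclusion, so by (1) the $i$th kernel is $R_i/[R_{[n]}]_S$. This proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem~\ref{t2}}
Let $P^p$ be the space of compatible families $(f_I\colon\Delta^I\to\tilde A_I)$ with $1\leq|I|\leq p$. Thus $P^1=\prod_i\tilde A_i$ and $P^n=P(\tilde\bA)$. For $p\geq2$, the projection $P^p\to P^{p-1}$ is pulled back from the product of the restriction fibrations $\Map(\Delta^I,\tilde A_I)\to\Map(\partial\Delta^I,\tilde A_I)$ with $|I|=p$. So there are fibrations
\begin{equation}\label{tower}
\prod_{|I|=p}\Omega^{p-1}\tilde A_I\to P^p\to P^{p-1}.
\end{equation}
Identify $\pi_1(P^n)$ with $\calA(R_1,\ldots,R_n)$ by Theorem~\ref{t1}, and let $\rho$ be induced by the fibre inclusion for $p=n$. It is natural for pointed maps of partitions.

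For equivariance, consider the subspace of $P(\bA)$ of maps $\Delta^{n-1}\to X$ that send the boundary to a single point of $A$. It fibres over $A$ with fibre $\Omega^{n-1}X$, and the constant maps form a section. Its fundamental group is $\pi_n(X)\rtimes G$ for the usual action. The homomorphism from this group to $\pi_1(P(\bA))$ restricts to $\rho$ on $\pi_n(X)$ and to the quotient map on $G$. Hence $\rho$ is equivariant.

Put $\calA_p=\Ker(\pi_1(P^n)\to\pi_1(P^{p-1}))$. Since $P^1$ is simply connected, the exact sequences of \eqref{tower} give (1). Assertion (2) follows from (1), applied to $X$ and to the partitions $(A_i)_{i\in I}$ of the spaces $A_I$. Under the hypothesis of (3), induction on $p$ in \eqref{tower} gives $\pi_2(P^p)=0$ for $p<n$, so $\rho$ is injective.\hfill$\Box$

\medskip
For later use, put $Q=P^{n-1}$. For $n\geq3$ the last fibration gives the exact sequence
\begin{equation}\label{five}
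\pi_2(Q)\xrightarrow{\partial}\pi_n(X)\xrightarrow{\rho}\calA(R_1,\ldots,R_n)\to\pi_1(Q)\xrightarrow{\partial}\pi_{n-1}(X).
\end{equation}
Both maps $\partial$ are obtained from $Q\to\Map(\partial\Delta^{n-1},\tilde X)$. The second is a homomorphism, since this mapping space has fundamental group $\pi_{n-1}(X)$.

\medskip
\noindent\textbf{Remark.} Suppose that the maps $\phi_i\colon\pi_1(A)\to\pi_1(A_i)$ are not assumed onto. Let $A'=A\vee A_1\vee\cdots\vee A_n$. Obtain $A_i'$ from $A'$ by attaching a reduced cylinder that joins the summand $A$ to its copy in the summand $A_i$. Then $A'_I\simeq A_I\vee\bigvee_{j\notin I}A_j$, and in particular $A'_{[n]}\simeq X$. The map $\pi_1(A')\to\pi_1(A'_i)$ is onto, with kernel $\nc{g^{-1}\phi_i(g)\mid g\in\pi_1(A)}$. So Theorems~\ref{t1} and~\ref{t2} apply to these subgroups of $\pi_1(A)*\pi_1(A_1)*\cdots*\pi_1(A_n)$. If the proper unions $A_I$ are all aspherical, so are the proper unions $A'_I$.

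\section{Proof of Theorem~\ref{t3}}\label{s3}

\subsection{The Kan--Thurston Theorem}
We use the following version of the Kan--Thurston theorem, due to Leary. Finiteness was first obtained in \cite{BDH}.

\begin{thm}[{\cite[Theorem A]{Le}}]\label{kt}
For each simplicial complex $X$ there are a complex $T_X$ with aspherical components, finite if $X$ is finite, and a map $\kappa\colon T_X\to X$ inducing an isomorphism on homology for all local coefficients on $X$. The construction is natural for inclusions of subcomplexes, takes them to inclusions of subcomplexes, and preserves unions.\hfill$\Box$
\end{thm}

We also use Higman's group
$$
\mathrm H=\langle h_i,\ i\in\Z/4\mid h_i^{-1}h_{i+1}h_i=h_{i+1}^2\rangle .
$$
Its generators have infinite order, and its presentation complex is aspherical and acyclic \cite{DV}. Recall Whitehead's criterion: a map of connected CW complexes is a homotopy equivalence if it is an isomorphism on $\pi_1$ and on homology with $\Z[\pi_1]$ coefficients.

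\begin{lem}\label{cone}
Every connected CW complex $X$ is homotopy equivalent to the mapping cone of a pointed cellular map $\phi\colon C\to T$, where $T$ and $C$ are connected aspherical complexes, $C$ is acyclic and $\pi_1(C)\neq1$. If $X$ is finite, then $T$ and $C$ can be taken finite.
\end{lem}

\begin{proof}
We may assume that $X$ is a simplicial complex. Let $T=T_X$. It is the union of the acyclic aspherical subcomplexes $T_\sigma$, where $\sigma$ runs over the closed simplices. Let $N\leq\pi_1(T)$ be normally generated by the loops lying in some $T_\sigma$. We claim that $\kappa$ induces an isomorphism $\pi_1(T)/N\cong\pi_1(X)$.

Choose a point $p_v\in T_v$ for each vertex $v$, and a path from $p_v$ to $p_w$ in $T_{vw}$ for each edge $vw$. The boundary of a $2$-simplex $\sigma$ then gives a loop in $T_\sigma$. So we obtain a homomorphism $s\colon\pi_1(X)\to\pi_1(T)/N$ with $\kappa_*s=\mathrm{id}$. It remains to see that $s$ is onto.

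If $T_\sigma$ meets $T_\tau$, then $\sigma$ and $\tau$ have a common vertex $v$. Moreover $T_\sigma\cap T_\tau$ is connected, by the Mayer--Vietoris sequence, since $H_1(T_{\sigma\cup\tau})=0$. An edge loop in $T$ is a product of paths each lying in one $T_\sigma$. By the preceding observation, we can move all the junctions to points $p_v$. A path in $T_\sigma$ from $p_v$ to $p_w$ agrees modulo $N$ with the chosen path, or with the constant path if $v=w$. This proves the claim.

Attach a whisker to each $T_\sigma$, and let $C$ be the wedge of these spaces and one Higman complex. Map $C$ to $T$ by the inclusions, by paths from the base point on the whiskers, and by the constant map on the Higman complex. The composite $C\to X$ is null-homotopic because $\kappa(T_\sigma)\subseteq\sigma$. So $\kappa$ extends to the mapping cone $X'$, and the extension is an isomorphism on $\pi_1$ by the claim. A local system on $X'$ is constant on the cone, and $C$ is acyclic, so $H_*(X',T)=0$ for all local coefficients. Theorem~\ref{kt} and Whitehead's criterion give $X'\simeq X$.
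\end{proof}

\subsection{Replacing the Cone by One Cell}
Let $\phi\colon C\to T$ be as in Lemma~\ref{cone}, and put $\Gamma=\pi_1(C)$. Obtain $Y$ from $T\times C\times C$ by attaching $C\times[0,1]$ along
$$
(c,0)\mapsto(*,c,*),\qquad(c,1)\mapsto(\phi(c),*,c).
$$
Let $t$ be the loop $*\times[0,1]$. Then $\Pi=\pi_1(Y)$ is the HNN extension
\begin{equation}\label{hnn}
\Pi=\bigl\langle\,\pi_1(T)\times\Gamma\times\Gamma,\ t\ \bigm|\ t^{-1}(1,\gamma,1)t=(\phi_*\gamma,1,\gamma)\text{ for }\gamma\in\Gamma\,\bigr\rangle .
\end{equation}
The next proof uses the fact that identifying two commuting copies of a perfect group kills both, as in \cite[\S4]{Le}.

\begin{lem}\label{onecell}
The complex $Y$ is aspherical, the group $\Pi$ has trivial center, and $Y\cup_te^2$ is homotopy equivalent to the mapping cone of $\phi$.
\end{lem}

\begin{proof}
Both attaching maps are injective on $\pi_1$, so $Y$ is aspherical \cite[Theorem 1B.11]{Ha}. The two associated subgroups in \eqref{hnn} are proper and intersect trivially. Thus $\Pi$ acts vertex-transitively and without inversions on a Bass--Serre tree that is not a line. A central element moves all vertices by the same distance, so it acts trivially. It therefore lies in both associated subgroups and equals $1$.

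Collapsing the closed $2$-cell gives $Y\cup_te^2\simeq Y/t$. Let $X'$ be the reduced mapping cone of $\phi$. The projection $T\times C\times C\to T$ extends to a map $f\colon Y/t\to X'$ that sends the cylinder onto the cone.

In $\pi_1(Y/t)$ we have $(1,\gamma,1)=(\phi_*\gamma,1,\gamma)$. So the image of the middle factor $\Gamma$ is abelian, and hence trivial because $\Gamma$ is perfect. Then $(1,1,\gamma)=(\phi_*\gamma^{-1},1,1)$, so the image of the last factor is also abelian and hence trivial. Thus $\pi_1(Y/t)=\pi_1(T)/\nc{\phi_*\Gamma}$, and $f$ is an isomorphism on $\pi_1$.

Take coefficients in $\Z[\pi_1(X')]$. The projection $T\times C\times C\to T$ is a homology isomorphism since $C$ is acyclic. The coefficients are constant on the cylinder and on the cone. By excision, $H_k(Y/t,T\times C\times C)$ and $H_k(X',T)$ are both isomorphic to $\tilde H_{k-1}(C)=0$. Hence $f$ is a homotopy equivalence.
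\end{proof}

\subsection{Proof of Theorem~\ref{t3}}
By Lemmas~\ref{cone} and~\ref{onecell}, $X\simeq Y\cup_te^2$. Choose a presentation $\langle t,\by\mid\mathcal R\rangle$ of $\Pi$ with at least two letters in $\by$, finite if $X$ is finite. Let $W$ be the wedge of circles labelled by $t$ and $\by$. After replacing $Y$ by the mapping cylinder of $W\to Y$, we may assume that $W\subseteq Y$ and that the $2$-cell is a disk $D$ attached along the circle $t$ of $W$.

Choose disjoint closed disks $D_1,\ldots,D_{n-1}$ in the interior of $D$, and let $D_0$ be the complement of their interiors. Put
$$
A=W\cup D_0,\qquad A_i=A\cup D_i\quad(i<n),\qquad A_n=A\cup Y .
$$
Choose loops $x_i$ around the $D_i$ so that $t=x_1\cdots x_{n-1}$. By van Kampen's theorem, $\pi_1(A)=F$ and $\pi_1(A_i)=F/R_i$ for all $i\leq n$. So this is an $n$-partition of $Y\cup D$ with the stated subgroups.

Let $I\subsetneq[n]$. If $I$ omits some $i<n$, then the disk still has a hole in $A_I$. It deformation retracts onto a graph containing $\partial D$, so $A_I$ is homotopy equivalent to the wedge of $W$ or $Y$ with some circles. Otherwise $I=[n-1]$, and $A_I=W\cup D$ is homotopy equivalent to a wedge of circles. In each case $A_I$ is aspherical. This proves (1), and (2) follows from Theorem~\ref{t2}.

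For $i<n$ the group $F/R_i$ is free of rank at least $2$. The group $F/R_n$ is the free product of $\Pi$ and a free group of rank $n-2$. All of these groups have trivial center. So the center of $F/[R_{[n]}]_S$ lies in $\calA(R_1,\ldots,R_n)$, and consists of the elements of this subgroup fixed by $F$. Since $\rho$ is an equivariant isomorphism and $F\to\pi_1(X)$ is onto, (3) follows.\hfill$\Box$

\subsection{Explicit Groups for Spheres}
For spheres, Theorem~\ref{kt} can be replaced by the following construction of Baumslag, Dyer and Heller \cite{BDH}; see also \cite[\S1]{Le}. Let $U_1=\langle h_0\rangle\leq V_1=\mathrm H$, and put
$$
U_{j+1}=V_j*_{U_j}V_j,\qquad V_{j+1}=V_j*_{U_j}(U_j\times\mathrm H).
$$
By the normal form theorem, $U_{j+1}$ embeds in $V_{j+1}$ as the subgroup generated by $V_j$ and its conjugate by $(1,h_0)$. All these groups have finite classifying spaces. By the Mayer--Vietoris sequence, $V_j$ is acyclic and $U_j$ has the homology of $S^j$.

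Let $k\geq2$. The group $U_k$ is generated by $2k-2$ copies of $\mathrm H$. Let $\Gamma$ be their free product, and let $\phi\colon K(\Gamma,1)\to K(U_k,1)$ realize the natural epimorphism. Its mapping cone is a simply connected homology $k$-sphere, hence is homotopy equivalent to $S^k$. So Theorem~\ref{t3} holds for $S^k$ with the group \eqref{hnn}, where $\pi_1(T)=U_k$. Besides $t$, this group has $3\cdot4(2k-2)=24(k-1)$ generators.

\section{Applications to Link Groups and the Proof of Theorem~\ref{t4}}\label{s4}

\subsection{Splitting Spheres}
Let $n\geq4$. The partition of $S^3$ given by $L$ has $A_I=X_{[n]\smallsetminus I}$. Write $G_J=\pi_1(X_J)$. For $J\neq\emptyset$, the sphere theorem shows that $X_J$ is homotopy equivalent to the wedge of an aspherical space and some $2$-spheres; see \cite[\S2]{Wu2}. These spheres can be taken to enclose, one each, all but one of the nonsplittable pieces of $L_J$. They form a $\Z[G_J]$-basis of $\pi_2(X_J)$.

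In particular, $\tilde A_I$ is contractible for $|I|=n-1$. So \eqref{tower} gives
\begin{equation}\label{QP}
\pi_k(Q)\cong\pi_k(P^{n-2})\qquad(k\geq1).
\end{equation}
For a split pair $e$, the space $\Omega^{n-3}\tilde X_e$ is a factor of the fibre of $P^{n-2}\to P^{n-3}$. We obtain homomorphisms $\iota_e\colon\pi_{k+n-3}(X_e)\to\pi_k(Q)$.

\begin{lem}\label{susp}
For $k=1,2$, the maps $\partial$ of \eqref{five} satisfy $\partial\iota_e=\pm E\nabla_*$.
\end{lem}

\begin{proof}
Let $e=\{a,b\}$ and $I=[n]\smallsetminus e$. Choose pointed null-homotopies of the maps from $\tilde X_e$ to the contractible spaces $\tilde A_{I\cup\{a\}}$ and $\tilde A_{I\cup\{b\}}$. Together they define a map $\theta\colon\Sigma\tilde X_e\to S^3$.

Given $f\colon(\Delta^I,\partial\Delta^I)\to(\tilde X_e,*)$, use these null-homotopies to extend $f$ over the cones $\Delta^{I\cup\{a\}}$ and $\Delta^{I\cup\{b\}}$. On the faces not containing $\Delta^I$, take constant maps. This defines a map $\Omega^{n-3}\tilde X_e\to Q$ that induces $\iota_e$. The associated map $\partial\Delta^{n-1}\to S^3$ is a collapse of degree $\pm1$ onto $\Sigma(\Delta^I/\partial\Delta^I)$, followed by $\theta\circ\Sigma f$. Hence $\partial\iota_e=\pm\theta_*E$.

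Let $S$ be a splitting sphere for $L_e$. Up to homotopy, $\tilde X_e$ is the wedge of the lifts of $S$. On each lift, the two null-homotopies may be replaced by lifts of the two balls bounded by $S$, since the targets are contractible. These balls fill $S^3$. So, for a suitable orientation of $S$, the map $\theta$ has degree $1$ on the suspension of every lift. Thus $\theta\simeq\Sigma\nabla$.
\end{proof}

\subsection{Proof of Theorem~\ref{t4}}
(2). A split link with at least three components has a split $3$-component sublink. So $\tilde A_I$ is contractible for $|I|\leq n-3$, and $P^{n-3}$ is weakly contractible. By \eqref{tower} and \eqref{QP}, the maps $\iota_e$ identify $\pi_k(Q)$ with $\bigoplus_e\pi_{k+n-3}(X_e)$. Now apply \eqref{five} and Lemma~\ref{susp}, noting that $\nabla_*$ is onto.

(1). If no pair is split, then no sublink is split, and $\calA(L)\cong\pi_4(S^3)=\Z/2$. Assume from now on that some pair is split. Since $E\colon\pi_3(S^2)\to\pi_4(S^3)$ is onto, Lemma~\ref{susp} gives $\rho=0$. By \eqref{tower}, \eqref{five} and \eqref{QP}, the group $\calA(L)$ is the middle homology of the complex
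\begin{equation}\label{cx}
\bigoplus_{|J|=3}\pi_2(X_J)\xrightarrow{\ \delta\ }\bigoplus_{|e|=2}\pi_2(X_e)\xrightarrow{\ \epsilon\ }\Z .
\end{equation}
The components of $\delta$ are induced by the inclusions, up to sign. By Lemma~\ref{susp}, $\epsilon$ takes the same value $\pm1$ on all translates of a splitting sphere.

For a split pair $e$, let $\calO_e\subseteq\pi_2(X_e)$ be the orbit of a splitting sphere, oriented so that $\epsilon=1$. It is a free $G_e$-orbit and a $\Z$-basis of $\pi_2(X_e)$. It does not depend on the sphere. Indeed, knot groups are locally indicable \cite{HS}. Hence so is the free product $G_e$, and the only units of $\Z[G_e]$ are the elements $\pm g$ \cite{Hi}.

The first group in \eqref{cx} is generated by based spheres that separate some $l_c$ from some $l_a\cup l_b$. Such a sphere is null-homotopic in $X_{\{a,b\}}$. Up to sign, it gives elements $\omega\in\calO_{\{a,c\}}$ and $\omega'\in\calO_{\{b,c\}}$. Since $\epsilon\delta=0$, its image under $\delta$ is $\pm(\omega-\omega')$. Let $\calO$ be the quotient of $\coprod_e\calO_e$ by all the identifications $\omega\sim\omega'$. Then $\operatorname{Coker}\delta=\Z[\calO]$ and $\epsilon$ is the augmentation. Hence
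\begin{equation}\label{rank}
\calA(L)\text{ is free abelian of rank }|\calO|-1 .
\end{equation}

The orbits $\calO_\lambda$ of the link group $G$ on $\calO$ correspond to the components $\lambda$ of $\Lambda(L)$. If some vertex of $\lambda$ omits $j$, then $R_j$ acts trivially on $\calO_\lambda$. We count each orbit.

\medskip
\noindent\textbf{Case 1.} No index belongs to all vertices of $\lambda$. Then $G=R_1R_2R_3R_4$ acts trivially, so $|\calO_\lambda|=1$.

\medskip
\noindent\textbf{Case 2.} $\lambda$ is a single vertex $e$. Then $\calO_\lambda=\calO_e$ is infinite.

\medskip
\noindent\textbf{Case 3.} $\lambda$ has at least two vertices, and they all contain an index $c$. Choose points $p_a\in l_a$. For each edge of $\lambda$, joining $\{a,c\}$ to $\{b,c\}$, choose a ball $B_{ab}\subseteq X_{\{c\}}$ containing $l_a\cup l_b$. Map $\lambda$ to $X_{\{c\}}$ by sending $\{a,c\}$ to $p_a$ and each edge to a path in its ball.

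For such an edge, $L_{\{a,b\}}$ is not split. Otherwise $L_{\{a,b,c\}}$ would be a split union of three knots, and $\{a,b\}$ would be a vertex of $\lambda$. So $\partial B_{ab}$ generates the module $\pi_2(X_{\{a,b,c\}})$. The translates of the chosen spheres therefore generate all the identifications defining $\calO_\lambda$.

An element of $\calO_{\{a,c\}}$ is represented by a lifted splitting sphere. Its image in $\tilde X_{\{c\}}$ bounds a lifted ball, which contains exactly one lift of $p_a$. This is the only lift of $p_a$ in whose complement the sphere is homologically nontrivial, so it does not depend on the representing sphere. We obtain an equivariant bijection from $\calO_{\{a,c\}}/R_a$ to the set of lifts of $p_a$, both being free transitive $G_{\{c\}}$-sets.

Recall that $R_a$ acts trivially on $\calO_\lambda$. The remaining identifications join a lift of $p_a$ to the lift of $p_b$ in the same lift of $B_{ab}$. Thus $\calO_\lambda$ is the set of components of the pullback of $\tilde X_{\{c\}}$ to $\lambda$, and
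$$
|\calO_\lambda|=[G_{\{c\}}:\operatorname{Im}\pi_1(\lambda)].
$$
The graph $\lambda$ is a tree or a triangle, and the group of a nontrivial knot contains $\Z^2$. So the index is finite exactly when $\lambda$ is a triangle, $l_c$ is unknotted and $d\neq0$. It then equals $|d|$.

\medskip
By \eqref{rank}, this settles the theorem when $\Lambda(L)$ is connected. It remains to show that $\calO$ is infinite when $\Lambda(L)$ is disconnected. Suppose not. A component with $\calO_\lambda$ finite has at least three vertices, so there are two components and all six pairs are split. An edge then comes from a completely split triple, so each component contains all three pairs of some triple. But two triples in $[4]$ share a pair. This contradiction finishes the proof.\hfill$\Box$

\section{Applications to $2$-Complexes and the Proof of Theorem~\ref{t5}}\label{s5}

We first treat a change of $\br$ that accounts for $2$-cells common to two of the $K_i$. Let $i<j$ and $z\in R_i\cap R_j$, and put $u=r_{i+1}\cdots r_{j-1}$. The \textit{move} determined by $(i,j,z)$ replaces $r_i$ by $r_iz$ and $r_j$ by $u^{-1}z^{-1}ur_j$. It preserves the conditions $r_k\in R_k$ and $r_1\cdots r_n=1$.

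\begin{lem}\label{move}
If $n\geq3$, a move does not change the class of $w(\br)$ in $I_n$.
\end{lem}

\begin{proof}
In $\Phi*\langle\zeta\rangle$, let $w'$ be obtained from $w$ by making the same substitution on $x_1,\ldots,x_n$, with $\zeta$ in place of $z$. Then $w^{-1}w'$ lies in $\nc\zeta$ and in $\nc{x_k}$ for all $k\neq i,j$. The $n-1$ elements $\zeta$ and $x_k$, $k\neq i,j$, are part of a free basis. By Lemma~\ref{retr}, $w^{-1}w'$ lies in the symmetric commutator subgroup of their normal closures.

Substitute $x_k\mapsto r_k$ and $\zeta\mapsto z$. The image of $w^{-1}w'$ lies in the symmetric commutator subgroup of $R_i\cap R_j$ and the $R_k$ with $k\neq i,j$. Since $n-1\geq2$, this is contained in the denominator of $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
Attach cells of dimension at least $3$ to $K_i$ to obtain an aspherical complex $B_i$. Glue disjoint copies of the $B_i$ along $K^1$ only. Call the result $B$, and let $K'\subseteq B$ be the union of the copies of the $K_i$. Then $(B_1,\ldots,B_n)$ is an $n$-partition of $B$ relative to $K^1$, with kernels $R_i$.

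The boundary map $\pi_2(B_i,K^1)\to R_i$ is an isomorphism. Its inverse gives a $\pi_1(K^1)$-equivariant homomorphism $\sigma_i\colon R_i\to\pi_2(B,K^1)$. The group $\pi_2(B)$ is the kernel of the crossed module $\pi_2(B,K^1)\to\pi_1(K^1)$, and so is central in $\pi_2(B,K^1)$. Put
$$
\beta(\br)=\sigma_1(r_1)\cdots\sigma_n(r_n)\in\pi_2(B).
$$
Regard $S^2$ as a graph with fundamental group $\Phi$, with disks attached along $x_1,\ldots,x_n$. This is an $n$-partition with aspherical proper unions, so the class of $w$ is $\rho(\alpha')$ for a unique $\alpha'\in\pi_n(S^2)$, which depends only on $\alpha$. The tuple $\br$ defines a map of partitions $S^2\to B$ representing $\beta(\br)$. By naturality of $\rho$,
\begin{equation}\label{nat}
[w(\br)]=\rho\bigl(\beta(\br)\circ\alpha'\bigr)\quad\text{in }\calA(R_1,\ldots,R_n).
\end{equation}

Suppose that $q(\br)=q(\br')$. If $K_i\cap K_j=K^1$ for all $i\neq j$, then $K=K'\subseteq B$. Each $\pi_2(K_i)$ maps to zero in $\pi_2(B)$, so $\beta(\br)=\beta(\br')$. Now \eqref{nat} gives the second assertion. Since $I_n$ is a quotient of $\calA(R_1,\ldots,R_n)$, this also proves the first assertion for $n=2$.

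Let $n\geq3$, with no condition on the $K_i\cap K_j$. The complex $K'$ is obtained from $K$ by attaching extra copies of some $2$-cells. So $K'\simeq K\vee\bigvee S^2$, and the kernel of $\pi_2(K')\to\pi_2(K)$ is generated by the translates of the spheres formed by two copies of one cell. In $\pi_2(B)$ these have the form
$$
\tau_{ij}(z)=\sigma_i(z)\sigma_j(z)^{-1},\qquad i<j,\quad z\in R_i\cap R_j ,
$$
where each $\tau_{ij}$ is a homomorphism because its values are central. The spheres defining $q(\br)$ and $q(\br')$ lift to $K'$, and the lifts map to $\beta(\br)$ and $\beta(\br')$. The groups $\pi_2(K_i)$ also lift to $K'$, and they vanish in $B$. Hence $\beta(\br')-\beta(\br)$ is a sum of elements $\tau_{ij}(z)$.

Let $v=\sigma_{i+1}(r_{i+1})\cdots\sigma_{j-1}(r_{j-1})$. The crossed module identity gives
$$
v\,\sigma_j(u^{-1}z^{-1}u)=\sigma_j(z)^{-1}v .
$$
So the move determined by $(i,j,z)$ adds $\tau_{ij}(z)$ to $\beta(\br)$. After finitely many moves we reach a tuple $\br''$ with $\beta(\br'')=\beta(\br')$. In $I_n$ we then have $[w(\br)]=[w(\br'')]$ by Lemma~\ref{move}, and $[w(\br'')]=[w(\br')]$ by \eqref{nat}.
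\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} H.-J. Baues and R. Mikhailov, \textsl{Intersection of subgroups in free groups and homotopy groups}, Internat. J. Algebra Comput. \textbf{18} (2008), 803--823; arXiv:0804.1999.
\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \textsl{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980), 1--47.
\bibitem{Br} R. Brown, \textsl{Coproducts of crossed $P$-modules: applications to second homotopy groups and to the homology of groups}, Topology \textbf{23} (1984), 337--345.
\bibitem{BL} R. Brown and J.-L. Loday, \textsl{Van Kampen theorems for diagrams of spaces}, Topology \textbf{26} (1987), 311--335.
\bibitem{DV} E. Dyer and A. T. Vasquez, \textsl{Some small aspherical spaces}, J. Austral. Math. Soc. \textbf{16} (1973), 332--352.
\bibitem{EM} G. Ellis and R. Mikhailov, \textsl{A colimit of classifying spaces}, Adv. Math. \textbf{223} (2010), 2097--2113; arXiv:0804.3581.
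\bibitem{ES} G. Ellis and R. Steiner, \textsl{Higher-dimensional crossed modules and the homotopy groups of $(n+1)$-ads}, J. Pure Appl. Algebra \textbf{46} (1987), 117--136.
\bibitem{GJ} P. G. Goerss and J. F. Jardine, \textsl{Simplicial homotopy theory}, Progress in Math. \textbf{174}, Birkh\"auser, 1999.
\bibitem{Go} T. G. Goodwillie, \textsl{Calculus II: analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.
\bibitem{GR} M. Guti\'errez and J. G. Ratcliffe, \textsl{On the second homotopy group}, Quart. J. Math. Oxford \textbf{32} (1981), 45--55.
\bibitem{Ha} A. Hatcher, \textsl{Algebraic topology}, Cambridge University Press, 2002.
\bibitem{Hi} G. Higman, \textsl{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940), 231--248.
\bibitem{HS} J. Howie and H. Short, \textsl{The band-sum problem}, J. London Math. Soc. \textbf{31} (1985), 571--576.
\bibitem{Le} I. J. Leary, \textsl{A metric Kan--Thurston theorem}, J. Topol. \textbf{6} (2013), 251--284; arXiv:1009.1540.
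\bibitem{LWZ} F. Lei, J. Wu and Y. Zhang, \textsl{On intersecting subgroups of Brunnian link groups}, Algebr. Geom. Topol. \textbf{16} (2016), 1043--1061.
\bibitem{LW} J. Y. Li and J. Wu, \textsl{On symmetric commutator subgroups, braids, links and homotopy groups}, arXiv:1002.0429.
\bibitem{MW} R. Mikhailov and J. Wu, \textsl{A combinatorial description of homotopy groups of spheres}, arXiv:1108.3055.
\bibitem{Qu} D. G. Quillen, \textsl{Homotopical algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.
\bibitem{Wu1} J. Wu, \textsl{Combinatorial descriptions of the homotopy groups of certain spaces}, Math. Proc. Camb. Philos. Soc. \textbf{130} (2001), 489--513.
\bibitem{Wu2} J. Wu, \textsl{On Brunnian-type links and the link invariants given by homotopy groups of spheres}, arXiv:0909.4973.
\end{thebibliography}

\end{document}
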